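# Lalín's n-variable Mahler measure formulas from a single residue sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalín evaluated the Mahler measures of three families of rational functions in arbitrarily many variables. We give a short, self-contained proof of all six of her formulas, in their original form. Each measure is a sum of residues of an elementary trigonometric function, and the symmetric functions and Bernoulli numbers in the formulas are its Laurent coefficients. The proof also gives simpler formulas for the second and third families.

## 1. Introduction

The Mahler measure $m(P)$ of a nonzero rational function $P$ is the mean of $\log|P|$ over the unit torus. Put
$$W_N=\prod_{j=1}^N\frac{1-x_j}{1+x_j},\qquad W_0=1,$$
and consider the three families
$$R_N=1+W_Nz,\qquad S_N=1+x+W_N(1+y)z,\qquad T_N=1+W_Nx+(1-W_N)y.$$

### 1.1 The theorem

Let $\chi=\chi_{-4}$. For $d\ge1$ set
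$$\Lambda_d=d!\Big(\frac2\pi\Big)^d\sum_{k\ge1\text{ odd}}\frac{\chi(k)^d}{k^{d+1}}.$$
Thus
$$\Lambda_{2h}=\frac{(2h)!\,(2^{2h+1}-1)}{2\pi^{2h}}\,\zeta(2h+1),\qquad
\Lambda_{2h+1}=\frac{(2h+1)!\,2^{2h+1}}{\pi^{2h+1}}\,L(\chi,2h+2).$$
Let $s_l$ be the elementary symmetric polynomials and $B_l$ the Bernoulli numbers. Write
$$a_{n,h}=\frac{s_{n-h}(2^2,4^2,\dots,(2n-2)^2)}{(2n-1)!},\qquad
b_{n,h}=\frac{s_{n-h}(1^2,3^2,\dots,(2n-1)^2)}{(2n)!},$$
$$e_{n,h,l}=a_{n,h+l}\binom{2h+2l}{2l}\frac{(-4)^lB_{2l}}{h+l},\qquad
U_n=\sum_{h=1}^n\Lambda_{2h}\sum_{l=0}^{n-h}(1-2^{2l-1})\,e_{n,h,l}.$$
In particular $U_0=0$. Finally, let $\operatorname{Li}_{3,q}(\alpha,\beta)=\sum_{0<j<k}\alpha^j\beta^kj^{-3}k^{-q}$, summed in order of increasing $k$, and let
$$\mathcal L_{3,q}(i,i)=2\big(\operatorname{Li}_{3,q}(i,i)-\operatorname{Li}_{3,q}(-i,i)+\operatorname{Li}_{3,q}(i,-i)-\operatorname{Li}_{3,q}(-i,-i)\big).$$

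**Theorem 1** (Lalín [L, Theorem 1]). *The following hold, with $n\ge1$ in (1), (3), (5) and $n\ge0$ in (2), (4), (6):*

$$m(R_{2n})=\sum_{h=1}^na_{n,h}\Lambda_{2h},\tag{1}$$

$$m(R_{2n+1})=\sum_{h=0}^nb_{n,h}\Lambda_{2h+1},\tag{2}$$

$$m(S_{2n})=\frac14\sum_{h=1}^n\Lambda_{2h+2}\sum_{l=0}^{n-h}e_{n,h,l},\tag{3}$$

$$m(S_{2n+1})=\sum_{h=0}^nb_{n,h}\Big(\Lambda_{2h+1}+\frac{2^{2h+1}(2h)!}{\pi^{2h+3}}\,i\,\mathcal L_{3,2h+1}(i,i)\Big),\tag{4}$$

$$m(T_{2n})=\frac{\log2}2+\frac12\sum_{h=1}^na_{n,h}\Lambda_{2h}+\frac{U_n}2,\tag{5}$$

$$m(T_{2n+1})=\frac{\log2}2+\frac12\sum_{h=0}^na_{n+1,h+1}\Lambda_{2h+2}+\frac{U_n}2.\tag{6}$$

Expanding the abbreviations and multiplying by $\pi^{2n}$, $\pi^{2n+1}$, $\pi^{2n+2}$, $\pi^{2n+3}$, $\pi^{2n+1}$, $\pi^{2n+2}$ respectively gives equations (1)–(6) of [L], term by term.

To treat both parities together, define polynomials $Q_N(X)=\sum_jc_{N,j}X^j$ by
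$$Q_1=1,\qquad Q_2=X,\qquad Q_{N+2}=\frac{X^2+N^2}{N(N+1)}\,Q_N.$$
By the definition of $s_l$,
$$Q_{2n}=\sum_{h=1}^na_{n,h}X^{2h-1},\qquad Q_{2n+1}=\sum_{h=0}^nb_{n,h}X^{2h}.$$
In particular, $c_{N,j}=0$ unless $j+1\equiv N\pmod2$.

### 1.2 Previous work

Lalín's proof has three stages.

1. She finds the density of $|W_N|$ by iterated integration. This uses an auxiliary family of polynomials, two identities for symmetric functions, and an induction.
2. She integrates known formulas against this density, including those of Smyth [S] and Cassaigne–Maillot [M]. This requires several families of logarithmic and polylogarithmic integrals.
3. She reduces the results using the Borwein–Bradley–Broadhurst formula for alternating double Euler sums [BBB, (75)] and an appendix of identities for Bernoulli and Euler numbers.

The work of Lalín and Lechasseur [LL] replaces (4) by a double sum involving Bernoulli numbers and $L$-values. The resulting version of the theorem is recorded in [LN, §4]. Other families are evaluated in [LNR] and [N]. Guo and Tao [GT] derive polylogarithmic formulas for $m(z+W_N)$ with $z$ fixed, taking Lalín's density as an input. Tang and Zhang [TZ] use independence and Mellin and Fourier transforms to obtain an integral representation for the *areal* Mahler measure of $R_N$. I know of no earlier proof of the whole of Theorem 1 that avoids the three stages above.

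### 1.3 What is new

The main contribution is the proof. It uses only textbook analysis: Jensen's formula, Euler's beta integral and reflection formula, the residue theorem, the Laurent series of the cotangent, and uniqueness of Fourier transforms. It uses no result from the papers just cited.

Five of the six formulas are read off from one residue sum. They need neither the density of $|W_N|$, nor multiple polylogarithms, nor summation identities for symmetric functions or Bernoulli numbers. Formula (4), whose statement contains a double polylogarithm, takes one further termwise integration.

The same computation proves the following formulas, which I have not found in the literature.

**Theorem 2.** *For every $N\ge1$,*

$$m(S_N)=\frac1{2N}\sum_jc_{N,j}\Lambda_{j+3},\tag{7}$$

$$m(T_N)=\frac{\log2}2+\frac12\,m\big(R_{2\lceil N/2\rceil}\big)+\sum_{r=1}^{\lfloor N/2\rfloor}\frac{m(R_{2r})}{4r}.\tag{8}$$

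So the second family is given by a single sum without Bernoulli numbers, and the third family reduces to the first.

Several ingredients are known ideas, although we derive what we need.

- The moments $\mathbb E|P|^s$ are the zeta Mahler measures of [A, KLO].
- The law of a product of Cauchy variables is classical [B, BFY].
- The angle formula in Lemma 1 is the known gradient of the Ronkin function of a line (cf. [PR]). The last step of that lemma is a case of Poisson's formula, also used in [GT].
- Related hyperbolic integrals are evaluated by residues in [LC].

## 2. Reduction to products of independent variables

Regard $x,y,z,x_1,x_2,\dots$ as independent random variables, uniform on the unit circle, so that $m(P)=\mathbb E\log|P|$. Jensen's formula says that $\mathbb E\log|a+bz|=\log\max(|a|,|b|)$. For a positive random variable $A$, put
$$M(A)=\mathbb E\log^+A,\qquad\text{where }\log^+t=\max(0,\log t).$$

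We have $(1-e^{i\theta})/(1+e^{i\theta})=-i\tan(\theta/2)$. Hence $W_N$ is real for even $N$ and purely imaginary for odd $N$. Moreover,
$$A_N:=|W_N|$$
is a product of $N$ independent copies of a variable $C$ with density $2/(\pi(1+t^2))$ on $(0,\infty)$.

Let $H=|1+y|/|1+x|$, and let $K$ have density $(1+t)^{-2}$ on $(0,\infty)$. We take $C$ and $K$ independent of everything else. For a constant $a>0$ we have $M(aA)=\int_0^a\mathbb P(A>1/t)\,dt/t$. Therefore
$$M(aC)=\frac2\pi\int_0^a\frac{\arctan t}{t}\,dt,\qquad M(aK)=\log(1+a).\tag{9}$$

**Lemma 1.** *We have $m(R_N)=M(A_N)$ and $m(S_N)=M(A_NH)$. Also,*
$$2m(T_{2n})=M(A_{2n})+M(A_{2n}K)\qquad(n\ge1),$$
$$2m(T_{2n+1})=M(A_{2n+2})+M(A_{2n}K)\qquad(n\ge0).$$

*Proof.* The first two statements follow from Jensen's formula in $z$ and $m(1+x)=0$.

For the others, let $F(a,b,c)=\mathbb E\log|ax+by+cz|$ for $a,b,c>0$. This function is symmetric. By rotation invariance and Jensen's formula,
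$$m(T_N)=\mathbb E\,F(1,|W_N|,|1-W_N|),\qquad F(a,b,c)=\mathbb E\log\max(|a-bx|,c).\tag{10}$$

*Even case.* If $c=a+b$, then (10) gives $F=\log c$. For real $w$, one of $1,|w|,|1-w|$ is the sum of the other two. So $F(1,|w|,|1-w|)$ equals $\log^+|w|$ if $w>0$, and $\log(1+|w|)$ if $w<0$. The substitution $x_1\mapsto\bar x_1$ shows that $W_{2n}$ and $-W_{2n}$ have the same law. Averaging and using (9) gives the claim.

*Odd case.* Let $a,b,c$ be the sides of a nondegenerate triangle, with angle $\gamma$ opposite $c$. The integrand for $F$ in (10) is Lipschitz in $\log c$, so we may differentiate under the expectation. The law of cosines gives
$$c\,\frac{\partial F}{\partial c}=\mathbb P(|a-bx|<c)=\frac\gamma\pi.$$
By symmetry the same holds for each side. These partial derivatives are continuous, so the chain rule applies to the right triangle $\varphi(a)=F(1,a,\sqrt{1+a^2})$:
$$\varphi'(a)=\frac{\arctan a}{\pi a}+\frac{a}{2(1+a^2)}.$$
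By (10), $0\le\varphi(a)\le\log(1+a)$, so $\varphi(0^+)=0$. Integrating and using (9), we get
$$2\varphi(a)=M(aC)+\log\sqrt{1+a^2}.$$
Put $a=A_{2n+1}$ and average. Since $W_{2n+1}$ is purely imaginary,
$$2m(T_{2n+1})=M(A_{2n+2})+\mathbb E\log|1+W_{2n+1}|.$$
For a fixed real value $w$ of $W_{2n}$, Jensen's formula gives
$$\mathbb E\log\Big|1+w\,\frac{1-x}{1+x}\Big|=\mathbb E\log|(1+w)+(1-w)x|=\log(1+|w|).$$
Hence $\mathbb E\log|1+W_{2n+1}|=M(A_{2n}K)$ by (9). ∎

## 3. The residue sum

Let $|\operatorname{Re}s|<1$ and $u=\pi s/2$. The beta integral and the reflection formula give
$$\mathbb E\,C^s=\frac{\Gamma(\frac{1+s}2)\Gamma(\frac{1-s}2)}\pi=\sec u,\qquad
\mathbb E\,K^s=\Gamma(1+s)\Gamma(1-s)=\frac{2u}{\sin2u},$$
and, with $\theta$ a uniform angle,
$$\mathbb E\,H^s=\mathbb E|\cos\theta|^s\;\mathbb E|\cos\theta|^{-s}
=\frac{\Gamma(\frac{1+s}2)\Gamma(\frac{1-s}2)}{\pi\,\Gamma(1+\frac s2)\Gamma(1-\frac s2)}=\frac{\tan u}u.$$
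Let $f_A(u)$ be the meromorphic continuation of $u^{-2}\,\mathbb E\,A^{2u/\pi}$. By independence,
$$f_{A_N}=\frac{\sec^Nu}{u^2},\qquad
f_{A_NH}=\frac{\sec^Nu\,\tan u}{u^3},\qquad
f_{A_{2n}K}=\frac{2\sec^{2n}u}{u\sin2u},\qquad
f_{aH}=\frac{a^{2u/\pi}\tan u}{u^3}.\tag{11}$$
In the last case, $a$ is a constant with $0<a\le1$.

**Lemma 2.** *For each variable $A$ in (11),*
$$M(A)=\frac\pi2\sum_{k=1}^\infty\operatorname*{Res}_{v=0}f_A\Big(\frac{k\pi}2-v\Big).$$

*Proof.* We start from Perron's integral
$$\log^+t=\frac1{2\pi i}\int_{\operatorname{Re}s=1/2}\frac{t^s}{s^2}\,ds,$$
which follows by closing the contour to the left if $t\ge1$ and to the right if $t<1$. Since $\mathbb E\,A^{1/2}<\infty$, Fubini's theorem gives
$$M(A)=\frac\pi2\cdot\frac1{2\pi i}\int_{\operatorname{Re}u=\pi/4}f_A(u)\,du.$$

Consider the points with $\operatorname{Re}u\ge\pi/4$ at distance at least $\pi/4$ from $\frac\pi2\mathbb Z$. On this set $\sec u$, $\tan u$, $a^{2u/\pi}$ and $(1+|\operatorname{Im}u|)/\sin2u$ are bounded. So on this set
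$$f_A(u)=O\Big(\frac1{|u|\,(1+|\operatorname{Im}u|)}\Big).$$
We may therefore move the line to $\operatorname{Re}u=\pi/4+J\pi/2$ for any integer $J\ge1$. The new integral tends to $0$ as $J\to\infty$, by dominated convergence. Each point $k\pi/2$ that is crossed contributes $-\operatorname{Res}_{u=k\pi/2}f_A(u)=\operatorname{Res}_{v=0}f_A(k\pi/2-v)$. ∎

Only $f_{A_{2n}K}$ has poles at even $k\ge2$. For odd $k$ and $u=k\pi/2-v$,
$$\sec u=\chi(k)\csc v,\qquad\tan u=\cot v,\qquad\sin2u=\sin2v.\tag{12}$$
So the residues are governed by the principal part of $\csc^Nv$. We write $f\sim g$ if $f-g$ is holomorphic at $v=0$.

**Lemma 3.** *For $N\ge1$,*
$$\csc^Nv\sim\sum_jc_{N,j}\,\frac{j!}{v^{j+1}}.$$
*For odd $N$ we also have $\sec^Nu=Q_N(d/du)\sec u$.*

*Proof.* Differentiating twice gives
$$\csc^{N+2}v=\frac{(d/dv)^2+N^2}{N(N+1)}\,\csc^Nv,$$
and the same identity holds for $\sec$. This is the recursion defining $Q_N$, which proves the second claim. The first follows too, because $\csc v\sim v^{-1}$, $\csc^2v\sim v^{-2}$, and $(d/dv)^2$ sends $j!/v^{j+1}$ to $(j+2)!/v^{j+3}$. ∎

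Finally, for integers $j,p\ge0$ with $j+p\ge1$,
$$\frac\pi2\sum_{k\ge1\text{ odd}}\chi(k)^{j+p}\operatorname*{Res}_{v=0}\frac{j!}{v^{j+1}\,(k\pi/2-v)^{p+1}}=\frac{\Lambda_{j+p}}{p!}.\tag{13}$$
Indeed, the residue is the $j$-th derivative of $(k\pi/2-v)^{-p-1}$ at $v=0$, namely $\frac{(j+p)!}{p!}\big(\frac2{k\pi}\big)^{j+p+1}$.

## 4. Proof of Theorems 1 and 2

In each case we apply Lemmas 1 and 2, substitute (12), and sum the principal part by (13).

### 4.1 The first family

At odd $k$ the function is $\chi(k)^N\csc^Nv/(k\pi/2-v)^2$. Lemma 3 and (13) with $p=1$ give
$$m(R_N)=M(A_N)=\sum_jc_{N,j}\Lambda_{j+1}.\tag{14}$$
This is **(1)** and **(2)**.

### 4.2 The second family

At odd $k$ the function is $\chi(k)^N\cot v\,\csc^Nv/(k\pi/2-v)^3$. By Lemma 3,
$$\cot v\,\csc^Nv=-\frac1N\frac d{dv}\csc^Nv\sim\frac1N\sum_jc_{N,j}\frac{(j+1)!}{v^{j+2}}.\tag{15}$$
Now (13) with $p=2$ gives **(7)**.

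Lalín's form comes from computing the same principal part by multiplication. Let $g(v)=\sum_{l\ge0}\beta_lv^{2l-1}/(2l)!$ near $0$. By Lemma 3, $\csc^{2n}v$ is $\sum_{r=1}^na_{n,r}(2r-1)!\,v^{-2r}$ plus a holomorphic function. Collecting the terms with $r=h+l$ gives
$$g(v)\csc^{2n}v\sim\frac\rho v+\sum_{h=1}^n\frac{(2h)!}{v^{2h+1}}\sum_{l=0}^{n-h}a_{n,h+l}\binom{2h+2l}{2l}\frac{\beta_l}{2(h+l)},\tag{16}$$
where $\rho$ is the residue of the left side.

For $g=\cot v$ we have $\beta_l=(-4)^lB_{2l}$, so the inner sum is $\frac12\sum_le_{n,h,l}$. Also $\rho=0$ by (15). Now (13) with $p=2$ gives **(3)**.

### 4.3 The third family

By Lemma 1 and (1), both (5) and (6) reduce to
$$M(A_{2n}K)=\log2+U_n\qquad(n\ge0).\tag{17}$$

At odd $k$ the function is $g(v)\csc^{2n}v/(k\pi/2-v)$, where
$$g(v)=\frac2{\sin2v}=2\cot v-2\cot2v.$$
Here $\beta_l=(2-4^l)(-4)^lB_{2l}$, so the inner sum in (16) is $\sum_l(1-2^{2l-1})e_{n,h,l}$. By (13) with $p=0$, the terms of (16) with $h\ge1$ contribute exactly $U_n$.

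To find $\rho$, note that $g(v)(\csc^{2r}v-\csc^{2r-2}v)=\cot v\,\csc^{2r}v$. Summing over $r$ gives
$$g(v)\csc^{2n}v=g(v)+\sum_{r=1}^n\cot v\,\csc^{2r}v.\tag{18}$$
Since $g(v)\sim1/v$, equation (15) shows that $\rho=1$. Thus the term $\rho/v$ contributes $1/k$ to $M(A_{2n}K)$ at each odd $k$.

At even $k$ the function is $-g(v)\sec^{2n}v/(k\pi/2-v)$. It has a simple pole and contributes $-1/k$. These contributions, over all $k$, add up to $1-\frac12+\frac13-\cdots=\log2$. This proves (17), and hence **(5)** and **(6)**.

If we instead read the principal part from (18) and (15), then (13) and (14) give
$$U_n=\sum_{r=1}^n\frac1{2r}\sum_jc_{2r,j}\Lambda_{j+1}=\sum_{r=1}^n\frac{m(R_{2r})}{2r}.$$
Together with (1), (5) and (6), this proves **(8)**.

### 4.4 The polylogarithmic form (4)

Let $N=2n+1$. Formula (7) has already evaluated $m(S_N)$. It remains to obtain the expression (4).

For $0<a\le1$, the poles of $f_{aH}$ at odd $k$ are simple, and Lemma 2 gives Smyth's formula
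$$M(aH)=\psi(a):=\frac4{\pi^2}\sum_{j\ge1\text{ odd}}\frac{a^j}{j^3}.$$
Each of $H$ and $A_N$ has the same law as its reciprocal. Since $\log^+t=\log t+\log^+(1/t)$, we get $M(aH)=\log a+\psi(1/a)$ for $a>1$. Averaging over $a=A_N$ gives
$$m(S_N)=m(R_N)+2\,\mathbb E\big[\psi(A_N)\mathbf 1_{A_N<1}\big].$$

By Lemma 3,
$$\mathbb E\,A_N^s=Q_N\Big(\frac2\pi\frac d{ds}\Big)\mathbb E\,C^s=\int_0^\infty t^s\,\frac{2\,Q_N(\frac2\pi\log t)}{\pi(1+t^2)}\,dt.$$
For imaginary $s$ this is an equality of Fourier transforms in the variable $\log t$. So the factor multiplying $t^s$ is the density of $A_N$. Hence
$$m(S_N)=m(R_N)+\frac{16}{\pi^3}\sum_{h=0}^nb_{n,h}\Big(\frac2\pi\Big)^{2h}I_h,\qquad
I_h=\int_0^1\sum_{j\text{ odd}}\frac{t^j}{j^3}\,\frac{\log^{2h}t}{1+t^2}\,dt.\tag{19}$$

Expand $1/(1+t^2)=\sum_{l\text{ odd}}\chi(l)t^{l-1}$ and integrate termwise, in order of increasing $j+l$:
$$I_h=(2h)!\sum_{j,l\ge1\text{ odd}}\frac{\chi(l)}{j^3(j+l)^{2h+1}}.$$
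Dominated convergence justifies this, including for $h=0$. Indeed, for fixed $j$ the sum over $l$ alternates with decreasing terms, so the partial sums of the integrand are bounded by $\zeta(3)\log^{2h}t$.

In the definition of $\mathcal L_{3,q}(i,i)$, the coefficient of $j^{-3}k^{-q}$ is
$$2\,(1-(-1)^j)(1+(-1)^k)\,i^{j+k}.$$
It vanishes unless $j$ and $l=k-j$ are both odd, and then it equals $-8i\chi(l)$. Therefore
$$I_h=\frac{(2h)!}8\,i\,\mathcal L_{3,2h+1}(i,i).$$
Substituting this and (2) into (19) gives **(4)**. Theorems 1 and 2 are proved. ∎

## 5. Examples

Formula (7) gives
$$m(S_1)=\frac{24L(\chi,4)}{\pi^3},\qquad m(S_2)=\frac{93\zeta(5)}{\pi^4},\qquad m(S_3)=\frac{4L(\chi,4)}{\pi^3}+\frac{320L(\chi,6)}{\pi^5},$$
in agreement with the double sums in [LN, §4]. Formula (8) gives
$$m(T_3)=\frac{\log2}2+\frac{49\zeta(3)}{12\pi^2}+\frac{31\zeta(5)}{\pi^4},\qquad
m(T_4)=\frac{\log2}2+\frac{14\zeta(3)}{3\pi^2}+\frac{155\zeta(5)}{4\pi^4}.$$

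Two entries in the illustrative tables of the arXiv version of [L] disagree with that paper's own theorem. For $\pi^4m(T_3)$, the coefficient $7/3$ should be $49/12$. For $\pi^5m(S_3)$, the polylogarithmic part should be $8i\mathcal L_{3,3}(i,i)+\pi^2i\mathcal L_{3,1}(i,i)$. The theorem itself is correct as stated.
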